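\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\EE}{\mathbb{E}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\E}{\mathsf{E}}
\newcommand{\II}{\mathbf{1}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\dv}{div}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\title{Dimension counting and the central limit theorem\\
for the effective resistance of the discrete torus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Rossignol's theorem that the effective resistance of
the torus $(\ZZ/n\ZZ)^d$, with nonconstant i.i.d.\ resistances in $[1,\Lambda]$,
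has variance of order $n^{4-3d}$ and is asymptotically Gaussian. Cutting the
torus into boxes removes only a small fraction of the dimensions of the space of
flows. Together with a moment bound on the minimal flow, this shows that the
resistance is close in $L^2$ to a sum of independent random variables, one for
each box. The proof uses no infinite network, Green function estimate or limit
theorem for dependent variables.
\end{abstract}

\section{Introduction}

A disordered conductor can be modelled by a lattice whose edges are independent
random resistors, and one would like to know how much of this randomness is
still visible in the resistance of a large sample. Take for the sample the torus
$(\ZZ/n\ZZ)^d$, with i.i.d.\ resistances $r(e)\in[1,\Lambda]$. Its
\emph{effective resistance} is
\[
\R_n=\min_\theta\sum_e r(e)\theta(e)^2,
\]
where $\theta$ ranges over the sourceless flows that carry one unit around the
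torus in the first direction (see Section~\ref{sec:prel} for the definitions).

The leading order of $\R_n$ belongs to homogenization theory: $n^{d-2}\R_n$ has
a deterministic limit \cite{CI,Owhadi}. The next question concerns the
fluctuations. For related quantities, variance bounds of the right order were
found by Wehr \cite{Wehr} from below and by Gloria and Otto \cite{GO} from
above. Rossignol \cite[Theorem~5.2]{Rossignol} then proved, for every $\Lambda$
and every nondegenerate law of the resistances, that
\[
\Var(\R_n)=\Theta(n^{4-3d})\qquad\mbox{and}\qquad
\frac{\R_n-\EE\R_n}{\sqrt{\Var(\R_n)}}\longrightarrow\mathcal N(0,1)
\quad\mbox{in law}.
\]

Our purpose is to give a simpler proof of this result, stated below as
Theorem~\ref{theo:main}. We cut the torus into boxes $B$ of side at most $L$ and
show that
\[
\R_n-\EE\R_n\approx\sum_B\bigl(\EE[\R_n\mid r_B]-\EE\R_n\bigr),
\]
where $r_B$ denotes the resistances in $B$. The error carries a fraction
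$O(L^{-1/2})$ of the variance. The summands are independent, so Lyapunov's
theorem concludes.

The error is governed by a matrix $\Gamma(e,b)$, which gives the response of the
minimal flow at the edge $e$ to a change of $r(b)$. The main point is that we
need no decay estimate for any individual row of $\Gamma$. Up to diagonal
factors, $\Gamma$ is the orthogonal projection onto a space of flows. Forbidding
the flows to pass between boxes makes this projection block diagonal, and lowers
its rank by $O(n^d/L)$. The squared entries of an orthogonal projection add up
to its rank, so the squared entries of $\Gamma$ between different boxes add up
to $O(n^d/L)$. This is Lemma~\ref{lem:count}. Such an averaged bound suffices
because the moments of the minimal flow can be bounded beforehand, with no
information on decay (Section~\ref{sec:moments}). We quote only three textbook
results: the Efron--Stein inequality, the subadditivity of entropy and
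Lyapunov's theorem.

Let us compare this with the earlier proofs. Rossignol shows that the Walsh
decomposition of $\R_n$ is concentrated on sets of small size and small
diameter, compares the norms of its components, and applies the normal
approximation of Chen and Shao \cite{CS} for locally dependent sums. Both his
variance bound and his limit theorem rest on the property of ``homogeneous
currents'', a tail bound on each row of $\Gamma$, uniform in the resistances. He
obtains it from the convergence of flows on tori to currents on $\ZZ^d$, the
uniqueness of currents on $\ZZ^d$ and a compactness argument due to de la Salle.
None of these steps is needed here. Gloria and Nolen \cite{GN}, following Nolen
\cite{Nolen1,Nolen2}, prove a sharper result for the effective conductance of
the torus, with a nearly optimal rate and the convergence of the rescaled
variance. Their normal approximation combines Chatterjee's form of Stein's
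method, the corrector bounds of \cite{GNO} and the annealed Green function
estimates of \cite{MO}, which rely on heat kernel bounds. Biskup, Salvi and
Wolff \cite{BSW} treat a cube with linear boundary data, for $\Lambda$ close to
$1$, by the martingale central limit theorem, the infinite-volume corrector and
Meyers' estimate.

Several ingredients are borrowed, although we prove them all. The derivative
formulas of Section~\ref{sec:deriv} and their use to bound second differences
are in \cite{Rossignol}, as is the principle that the locality of $\Gamma$
passes to $\R_n$. The moment bound is a version of the logarithmic Sobolev
argument of Marahrens and Otto \cite{MO}, which was applied to the corrector by
Ben-Artzi, Marahrens and Neukamm \cite{BMN} and, on the torus, by Bella and Otto
\cite[Section~3]{BO}. The lower bound on the variance follows
\cite[Section~2.2]{GN} and goes back to \cite{WA,Wehr}. Projection onto sums of
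independent variables is H\'ajek's method \cite{Hajek}, and iterating the
Efron--Stein inequality is also classical \cite{Houdre}. Dimension counts are a
familiar tool in $\ell^2$-cohomology; Elek and Tardos \cite{ET} use one to
exclude nonconstant harmonic functions of finite energy on a class of amenable
graphs. Our contribution is to use such a count in place of the decay estimates,
and thereby to reduce the theorem to the case of independent summands.

\section{Preliminaries}\label{sec:prel}

Throughout, $d\geq1$, $n\geq3$ and $\Lambda>1$. The letter $C$ stands for
positive finite constants that depend only on $d$ and $\Lambda$.

\subsection{Effective resistance and minimal flow}

Let $u_1,\dots,u_d$ be the coordinate vectors, and let $\E$ be the set of the
$dn^d$ edges $(x,x+u_j)$, $x\in(\ZZ/n\ZZ)^d$. We call $x$ the \emph{tail} and
$j$ the \emph{direction} of this edge. A flow is a vector $\theta\in\RR^\E$; a
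negative value means that it runs against the orientation. Its divergence is
\[
\dv\theta(x)=\sum_{j=1}^d\bigl(\theta(x,x+u_j)-\theta(x-u_j,x)\bigr).
\]
Let $E_k=\{(x,x+u_1):x_1=k\}$. For $r\in\Omega:=[1,\Lambda]^\E$, the effective
resistance is
\[
\R_n(r)=\min\Bigl\{\sum_{e}r(e)\theta(e)^2:\ \dv\theta=0,\
\sum_{e\in E_0}\theta(e)=1\Bigr\}.
\]

It is convenient to rescale the flows so that they are of order one on each
edge. Let $\theta_0$ be the indicator of the edges of direction $1$, and let
\[
H=\Bigl\{h\in\RR^\E:\ \dv h=0,\ \sum_{e\in E_0}h(e)=0\Bigr\}.
\]
Since $\theta_0$ has no divergence and has flux $n^{d-1}$ through $E_0$,
\begin{equation}\label{eq:F}
F(r):=n^{2d-2}\R_n(r)=\min_{\theta\in\theta_0+H}\theta^TD\theta,
\qquad D:=\operatorname{diag}(r).
\end{equation}
The minimizer $i=i_r$, which we call the \emph{minimal flow}, is the unique
element of $\theta_0+H$ such that $Di\perp H$. Orthogonality always refers to
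the standard scalar product. If the columns of a fixed matrix $Q$ form a basis
of $H$, then
\begin{equation}\label{eq:i}
i=\theta_0-\Gamma D\theta_0,\qquad\mbox{where}\quad
\Gamma=\Gamma_r:=Q(Q^TDQ)^{-1}Q^T.
\end{equation}
(For $d=1$ we have $H=\{0\}$ and $\Gamma=0$.) The matrix $\Gamma$ is symmetric,
and
\[
P:=D^{1/2}\,\Gamma D^{1/2}
\]
is the orthogonal projection onto $D^{1/2}H$. As $r\geq1$, it follows that
\begin{equation}\label{eq:rows}
|\Gamma(e,b)|\leq|P(e,b)|\qquad\mbox{and}\qquad
\sum_b\Gamma(e,b)^2\leq\sum_bP(e,b)^2=P(e,e)\leq1.
\end{equation}

\subsection{Partial derivatives}\label{sec:deriv}

By \eqref{eq:i}, $\Gamma$, $i$ and $F$ are smooth functions of $r$. Write
$\partial_b$ for the derivative with respect to $r(b)$.

\begin{lemm}\label{lem:deriv}
For any edges $e$, $e'$ and $b$,
\[
\partial_b\Gamma(e,e')=-\Gamma(e,b)\Gamma(b,e'),\qquad
\partial_bi(e)=-\Gamma(e,b)\,i(b),\qquad
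\partial_bF=i(b)^2.
\]
\end{lemm}

\begin{proof}
The matrix $J=\partial_bD$ has a single nonzero entry, a $1$ at $(b,b)$.
Differentiating the inverse in \eqref{eq:i} gives
$\partial_b\Gamma=-\Gamma J\Gamma$, and then
$\partial_bi=\Gamma J\Gamma D\theta_0-\Gamma J\theta_0=-\Gamma Ji$. Finally,
$\partial_bF=i^TJi+2(Di)^T\partial_bi$, and the last term vanishes because
$\partial_bi\in H$.
\end{proof}

The next lemma lets us pass from derivatives to finite differences.

\begin{lemm}\label{lem:stable}
Let $e$ and $b$ be edges, possibly equal. If $r,s\in\Omega$ agree outside
$\{e,b\}$, then
\[
\Gamma_s(e,b)^2\leq C\,\Gamma_r(e,b)^2\qquad\mbox{and}\qquad
i_s(e)^2+i_s(b)^2\leq C\bigl(i_r(e)^2+i_r(b)^2\bigr).
\]
\end{lemm}

\begin{proof}
Let $y$ be either $\Gamma(e,b)^2$ or $i(e)^2+i(b)^2$. The entries of $\Gamma$
lie in $[-1,1]$, so Lemma~\ref{lem:deriv} gives $|\partial_by|\leq3y$ and, by
symmetry, $|\partial_ey|\leq3y$. Gronwall's inequality, applied to one
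coordinate after the other, yields $y(s)\leq\exp(6\Lambda)\,y(r)$.
\end{proof}

\subsection{The random setting}

From now on, the $r(e)$ are i.i.d.\ with values in $[1,\Lambda]$ and variance
$\sigma^2$. Summing $\dv h=0$ over a slice $\{x_1=k\}$ shows that such a flow
$h$ has the same flux through $E_{k-1}$ and $E_k$. Hence $H$, like $\theta_0$,
is invariant under translations. By uniqueness of the minimizer, \emph{the law
of $i(e)$ depends only on the direction of $e$}. Now
$\sum_ei(e)^2\leq F\leq\theta_0^TD\theta_0\leq\Lambda n^d$ and
$\sum_{e\in E_0}i(e)=|E_0|$. Taking expectations,
\begin{equation}\label{eq:second}
\EE[i(e)^2]\leq\Lambda\quad\mbox{for every }e,\qquad\quad
\EE[i(e)]=1\quad\mbox{for $e$ of direction }1.
\end{equation}

Let $f$ be a continuous function on $\Omega$. We write $\EE_e$ for integration
over $r(e)$ alone, $\Delta_ef=f-\EE_ef$, and $\osc_ef$ for the maximum minus the
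minimum of $f$ as $r(e)$ runs over $[1,\Lambda]$ with the other resistances
fixed. For $f\geq0$, let $\Ent(f)=\EE[f\log f]-\EE f\log\EE f\geq0$, and define
$\Ent_e$ in the same way from $\EE_e$. On any product space, the Efron--Stein
inequality and the subadditivity of entropy \cite[Theorems~3.1 and~4.22]{BLM}
state that
\[
\Var(f)\leq\sum_e\|\Delta_ef\|_2^2\qquad\mbox{and}\qquad
\Ent(f^2)\leq\sum_e\EE\bigl[\Ent_e(f^2)\bigr].
\]
The latter implies the logarithmic Sobolev inequality in the form of \cite{MO}:
\begin{equation}\label{eq:LSI}
\Ent(f^2)\leq2\sum_e\EE\bigl[(\osc_ef)^2\bigr].
\end{equation}
Indeed, it suffices to consider a function of one variable with $\EE f^2>0$. If
$f'$ is an independent copy of $f$, then $\log x\leq x-1$ gives
\[
\Ent(f^2)\leq\frac{\Var(f^2)}{\EE f^2}
=\frac{\EE[(f-f')^2(f+f')^2]}{2\,\EE f^2}\leq2(\osc f)^2.
\]

\section{Moments of the minimal flow}\label{sec:moments}

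We first improve the second moment bound in \eqref{eq:second}.

\begin{prop}\label{prop:moments}
For every edge $e$, we have $\EE[i(e)^8]\leq C$.
\end{prop}

\begin{proof}
By Lemma~\ref{lem:deriv}, $\partial_b(i(e)^4)=-4\Gamma(e,b)\,i(e)^3i(b)$, so
Lemma~\ref{lem:stable} gives
\[
\bigl(\osc_bi(e)^4\bigr)^2\leq C\,\Gamma(e,b)^2\bigl(i(e)^8+i(b)^8\bigr).
\]
Apply \eqref{eq:LSI} to $f=i(e)^4$ and sum over $e$. By \eqref{eq:rows} and the
symmetry of $\Gamma$,
\[
\sum_e\Ent\bigl(i(e)^8\bigr)\leq C\sum_e\EE[i(e)^8].
\]
Now fix an edge $e$ for which $m:=\|i(e)\|_8$ is maximal; $m>0$ by
\eqref{eq:second}. The left side is at least $n^d\Ent(i(e)^8)$ by translation
invariance, and the right side is at most $Cdn^dm^8$. Thus $Y:=|i(e)|/m$
satisfies $\EE Y^8=1$ and $\EE[Y^8\log Y]\leq C$. Jensen's inequality for the
probability measure with density $Y^8$ gives
\[
\frac{\Lambda}{m^2}\geq\EE Y^2=\EE\bigl[Y^8\,Y^{-6}\,\II_{Y>0}\bigr]
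\geq\exp\bigl(-6\,\EE[Y^8\log Y]\bigr)\geq\exp(-6C),
\]
which bounds $m$.
\end{proof}

\section{The H\'ajek projection}

\subsection{Definition and basic properties}

Let $\B$ be a partition of $\E$ into \emph{blocks}, and write $e\nsim b$ when
$e$ and $b$ lie in different blocks. For a continuous function $f$ on $\Omega$
and $B\in\B$, set
\[
f_B=\EE[f\mid r_B]-\EE f,\qquad\mbox{where }r_B=(r(e))_{e\in B}.
\]
The variables $f_B$ are centered and independent. Their sum is the
\emph{H\'ajek projection} of $f-\EE f$.

\begin{prop}\label{prop:Hajek}
Let $g=f-\EE f-\sum_Bf_B$. Then:
\begin{itemize}
\item[\textup{(i)}] $\Var(f)=\sum_B\|f_B\|_2^2+\|g\|_2^2$;
\item[\textup{(ii)}] $\|g\|_2^2\leq\sum_{e\nsim b}\|\Delta_b\Delta_ef\|_2^2$,
the sum being over ordered pairs;
\item[\textup{(iii)}] $\|f_B\|_3\leq\sum_{e\in B}\|\Delta_ef\|_3$ for every
block $B$.
\end{itemize}
\end{prop}

\begin{proof}
(i) For every $B$ we have $\EE[g\mid r_B]=0$, so $g$ is orthogonal to $f_B$.

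(ii) If $e\in B$, then $\Delta_eg=\Delta_ef-\EE[\Delta_ef\mid r_B]$. The
Efron--Stein inequality, applied to $\Delta_ef$ conditionally on $r_B$, gives
$\|\Delta_eg\|_2^2\leq\sum_{b\notin B}\|\Delta_b\Delta_ef\|_2^2$. Insert this in
the Efron--Stein inequality for $g$.

(iii) Reveal the resistances in $B$ one at a time. This writes $f_B$ as a sum,
over $e\in B$, of increments
$\EE[f\mid r_{S\cup\{e\}}]-\EE[f\mid r_S]=\EE[\Delta_ef\mid r_{S\cup\{e\}}]$,
where $S$ is the set of edges revealed before $e$. Conditional expectation is a
contraction of $L^3$.
\end{proof}

\subsection{Concentration of the variance on boxes}

Fix an integer $L$ with $1\leq L\leq n$. Represent $\ZZ/n\ZZ$ by
$\{1,\dots,n\}$ and split this set into $\lceil n/L\rceil$ intervals of at most
$L$ elements. A \emph{box} is a product of $d$ of these intervals. Let $\B_L$ be
the partition of the edges according to the box that contains their tail. Each
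block has at most $dL^d$ edges. The following deterministic lemma is the key
step.

\begin{lemm}\label{lem:count}
For the partition $\B_L$ and every $r\in\Omega$,
\[
\sum_{e\nsim b}\Gamma(e,b)^2\leq\frac{2dn^d}{L}.
\]
\end{lemm}

\begin{proof}
Let $K$ be the set of edges $(x,x+u_j)$ such that $x_j$ is the last element of
its interval. Then $|K|=dn^{d-1}\lceil n/L\rceil\leq2dn^d/L$, the set $K$
contains $E_0$, and an edge outside $K$ has both ends in the same box. Put
\[
H_0=\{h\in H:\ h=0\mbox{ on }K\},
\]
and let $P_0$ be the orthogonal projection onto $D^{1/2}H_0$.

A flow $h\in H_0$ does not pass between boxes, so its restriction $h\II_B$ to a
block still has no divergence. This restriction vanishes on $K\supset E_0$, and
hence belongs to $H_0$. Therefore $D^{1/2}H_0$ is a direct sum of subspaces
supported on single blocks, and $P_0(e,b)=0$ whenever $e\nsim b$.

Since $H_0\subset H$, the matrix $P-P_0$ is an orthogonal projection of rank
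$\dim H-\dim H_0$. By \eqref{eq:rows},
\[
\sum_{e\nsim b}\Gamma(e,b)^2\leq\sum_{e,b}(P-P_0)(e,b)^2
=\operatorname{tr}(P-P_0)=\dim H-\dim H_0\leq|K|.\qedhere
\]
\end{proof}

\begin{prop}\label{prop:approx}
For $1\leq L\leq n$,
\[
\Bigl\|F-\EE F-\sum_{B\in\B_L}F_B\Bigr\|_2^2\leq\frac{Cn^d}{\sqrt L}.
\]
\end{prop}

\begin{proof}
For $e\neq b$, the difference $\Delta_b\Delta_eF$ is an average of signed
integrals of
\[
\partial_b\partial_eF=-2\,\Gamma(e,b)\,i(e)\,i(b)
\]
over rectangles contained in $[1,\Lambda]^2$, in the variables $r(e)$ and
$r(b)$. So Lemma~\ref{lem:stable} gives
\[
(\Delta_b\Delta_eF)^2\leq C\,\Gamma(e,b)^2\bigl(i(e)^4+i(b)^4\bigr).
\]
By Proposition~\ref{prop:Hajek}(ii), the symmetry of $\Gamma$ and the
Cauchy--Schwarz inequality, the squared norm in the statement is at most
\[
C\,\EE\sum_{e\nsim b}\Gamma(e,b)^2\,i(e)^4
\leq C\Bigl(\EE\sum_{e\nsim b}\Gamma(e,b)^2\Bigr)^{1/2}
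\Bigl(\EE\sum_{e,b}\Gamma(e,b)^2\,i(e)^8\Bigr)^{1/2}.
\]
On the right, the first expectation is at most $2dn^d/L$ by
Lemma~\ref{lem:count}. The second is at most $Cn^d$ by \eqref{eq:rows} and
Proposition~\ref{prop:moments}.
\end{proof}

\section{Central limit theorem}

We can now prove Rossignol's theorem.

\begin{theo}\label{theo:main}
Let the resistances be i.i.d., with a fixed law on $[1,\Lambda]$ of variance
$\sigma^2>0$. Then
\[
C^{-1}\sigma^2n^{4-3d}\leq\Var(\R_n)\leq Cn^{4-3d},
\]
and $(\R_n-\EE\R_n)/\sqrt{\Var(\R_n)}$ converges in law to $\mathcal N(0,1)$ as
$n\to\infty$.
\end{theo}

\begin{proof}
By \eqref{eq:F}, we must show that $C^{-1}\sigma^2n^d\leq\Var(F)\leq Cn^d$ and
that $F$ is asymptotically Gaussian.

\emph{Upper bound.} Lemmas~\ref{lem:deriv} and~\ref{lem:stable}, with $b=e$,
give $|\Delta_eF|\leq C\,i(e)^2$. By Proposition~\ref{prop:moments},
\begin{equation}\label{eq:Delta}
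\|\Delta_eF\|_2\leq\|\Delta_eF\|_3\leq C,
\end{equation}
and the Efron--Stein inequality yields $\Var(F)\leq Cn^d$.

\emph{Lower bound.} Let $e$ have direction $1$. For $t\in[1,\Lambda]$, let $r^t$
be $r$ with $r(e)$ replaced by $t$, and let $\varphi(t)=\EE F(r^t)$. The same
two lemmas and \eqref{eq:second} give
\[
\varphi'(t)=\EE[i_{r^t}(e)^2]\geq C^{-1}\EE[i_r(e)^2]\geq C^{-1}.
\]
Hence, with $r'(e)$ an independent copy of $r(e)$,
\[
\Var\bigl(\EE[F\mid r(e)]\bigr)
=\tfrac12\,\EE\bigl[\bigl(\varphi(r(e))-\varphi(r'(e))\bigr)^2\bigr]
\geq C^{-2}\sigma^2.
\]
There are $n^d$ such edges, so the lower bound follows from
Proposition~\ref{prop:Hajek}(i) for the partition into single edges.

\emph{Convergence in law.} Take $L=\lfloor n^{1/5}\rfloor$ and
$S_n=\sum_{B\in\B_L}F_B$. By Proposition~\ref{prop:approx} and the lower bound,
\begin{equation}\label{eq:close}
\frac{\|F-\EE F-S_n\|_2^2}{\Var(F)}\leq\frac{C}{\sigma^2\sqrt L}
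\longrightarrow0.
\end{equation}
In particular, $\Var(S_n)/\Var(F)\to1$. By Proposition~\ref{prop:Hajek}(iii)
and \eqref{eq:Delta},
\[
\sum_B\EE|F_B|^3\leq C\sum_B|B|^3\leq CL^{2d}n^d,
\qquad\mbox{so}\qquad
\frac{\sum_B\EE|F_B|^3}{\Var(S_n)^{3/2}}=O(n^{-d/10}).
\]
The $F_B$ are independent and centered, and the last ratio tends to zero. By
Lyapunov's theorem for triangular arrays, $S_n/\sqrt{\Var(S_n)}$ converges in
law to $\mathcal N(0,1)$. By \eqref{eq:close}, so does
$(F-\EE F)/\sqrt{\Var(F)}$.
\end{proof}

\begin{rem}
The proof is quantitative. The Berry--Esseen theorem bounds the Kolmogorov
distance from $S_n/\sqrt{\Var(S_n)}$ to $\mathcal N(0,1)$ by $O(n^{-d/10})$. By
\eqref{eq:close} and Chebyshev's inequality, this variable is within $L^{-1/6}$
of the standardized resistance, outside an event of probability $O(L^{-1/6})$.
The Kolmogorov distance in Theorem~\ref{theo:main} is therefore $O(n^{-1/30})$.
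\end{rem}

\section{Perspectives}

The method has two limitations. First, its rate is far from the rate
$n^{-d/2}\log n$ that Gloria and Nolen \cite{GN} obtain for the standardized
conductance. We discard all interactions between boxes, and we do not know
whether an equally elementary argument can keep track of them.

Second, we have not treated the resistance between opposite faces of a cube, a
problem raised in \cite{Rossignol}. The dimension count uses no symmetry, but
our moment bound does, notably through the estimate $\EE[i(e)^2]\leq\Lambda$ on
every single edge. To follow the same route on the cube, one would have to show
by other means that the mean energy of the minimal flow does not concentrate on
a small set of edges.

\end{document}
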